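# The numerical shadow of an arbitrary matrix: its density up to absolute constants, and its fractional powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl, Gawron, Holbrook, Puchała and Życzkowski proved a determinantal formula for the moments of the numerical shadow of an $N\times N$ matrix. They used it to compute the density of every rotation-invariant shadow. We strengthen both results. First, we determine the density for every matrix, throughout the interior of its numerical range, up to factors independent of the matrix, the point and $N$. Second, we show that the $\alpha$-th power of the determinantal formula defines a probability measure for every matrix if and only if $\alpha\ge\min(1/2,2/N)$. We also prove the conjecture of Gallay and Serre on the singular support of the shadow.

## 1. Background and results

Identify $\mathbb C$ with $\mathbb R^2$. For $A\in M_N(\mathbb C)$ and $\xi\in\mathbb R^2$, put
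$$H_A(\xi)=\xi_1\frac{A+A^*}{2}+\xi_2\frac{A-A^*}{2i},\qquad p_A(t,\xi)=\det(tI+H_A(\xi)).$$
Thus $\xi\cdot(u^*Au)=u^*H_A(\xi)u$. The *numerical shadow* $P_A$ is the law of $u^*Au$, where $u$ is uniform on the unit sphere of $\mathbb C^N$. Its support is the numerical range $W(A)$. We write $\Omega$ for the interior of $W(A)$.

### 1.1 Previous results

The determinantal formula [1, Proposition 5.3] is equivalent to
$$\int(1-\xi\cdot z)^{-N}\,dP_A(z)=\det(I-H_A(\xi))^{-1}\qquad(\xi\text{ small}).\tag{1}$$
The same paper finds the density when $N=2$, when $A$ is normal, and when $P_A$ is rotation invariant.

**General densities.** Gallay and Serre [2] proved that $P_A$ has a planar density $f_A$ whenever $\Omega\neq\emptyset$. They gave a Radon inversion formula, proved positivity on $\Omega$ without a quantitative bound, and proved $C^{N-3}$ regularity for generic $A$. Shah [3] obtained upper bounds for $\sup f_A$ in terms of eigenvalue gaps, and small-ball estimates.

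**Powers of the determinant.** The density $f_A$ is, up to a constant, a section of the inverse Laplace transform of $p_A^{-\alpha}$ at $\alpha=1$. This transform was known to be positive for every $A$ in the following cases:

- $2\alpha\in\mathbb N$, by the Helton–Vinnikov theorem [7] and Gaussian integration;
- $\alpha\ge(N-1)/2$, by [7] and Gindikin's theorem (see [8]);
- $\alpha\ge4096\cdot3^2$, by Wei's solution [4] of the Scott–Sokal problem.

In the last range, Wei also proved a two-sided saddle-point estimate that is uniform in $N$. That estimate does not reach $\alpha=1$. He further showed that positivity requires $\alpha\ge1/(2N-2)$ unless $p_A$ is a product of linear forms.

To my knowledge, the three theorems below are new.

### 1.2 The density of an arbitrary shadow

By convexity of $W(A)$, a point $z$ lies in $\Omega$ exactly when $H_{A-z}(\xi)$ has eigenvalues of both signs for every $\xi\ne0$. For such $z$, the convex set $\{\eta:I+H_{A-z}(\eta)>0\}$ is bounded. The function $\log\det(I+H_{A-z}(\eta))$ has negative definite Hessian there and tends to $-\infty$ at the boundary. It therefore has a unique maximizer $\eta$, which depends smoothly on $z$.

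Define $R$, $B$ and a positive definite $2\times2$ matrix $V$ by
$$R=(I+H_{A-z}(\eta))^{-1},\qquad B=R^{1/2}(A-z)R^{1/2},\qquad \xi^TV\xi=\operatorname{tr}H_B(\xi)^2 .$$
Criticality of $\eta$ gives $\operatorname{tr}B=0$. Hence the Hermitian matrices
$$K_\varphi=H_B\big(V^{-1/2}(\cos\varphi,\sin\varphi)\big)$$
satisfy $\operatorname{tr}K_\varphi=0$ and $\operatorname{tr}K_\varphi^2=1$.

Let $e_k(M)$ be the $k$-th elementary symmetric function of the eigenvalues of $M$, and let $\langle\cdot\rangle$ denote the average over $\varphi\in[0,2\pi]$. Put
$$\Delta(K)=(\operatorname{tr}K^3)^2+e_3(K^2),\qquad \delta(z)=\langle\Delta(K_\varphi)\rangle,$$
$$S_A(z)=\frac{(N-1)(N-2)\det R}{2\pi\sqrt{\det V}}.$$
We have $0\le\delta\le1$, because $\operatorname{tr}K^2=1$ implies $(\operatorname{tr}K^3)^2\le\operatorname{tr}K^4=1-2e_2(K^2)$ and $e_3(K^2)\le e_2(K^2)$.

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. Let $N\ge3$ and $A\in M_N(\mathbb C)$, with $\Omega\ne\emptyset$. Then $\delta$ vanishes at no more than one point of $\Omega$. On the rest of $\Omega$, the density $f_A$ is continuous and
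$$c\,S_A(z)\Big(1+\log\frac1{\delta(z)}\Big)\le f_A(z)\le C\,S_A(z)\Big(1+\log\frac1{\delta(z)}\Big).\tag{2}$$
More precisely, the ratio $L=f_A(z)/S_A(z)$ satisfies:

- **(a)** $L\ge10^{-3}$;
- **(b)** $|L-\log(1/\delta(z))|\le C$;
- **(c)** $|L-1|\le C\kappa$ whenever $\kappa:=\max_\varphi\operatorname{tr}K_\varphi^4\le1/256$.

No symmetry or genericity is assumed. The estimate is uniform up to $\partial W(A)$, including where $f_A$ is exponentially small in $N$. It also shows that $f_A$ blows up at $z\in\Omega$ exactly when $\delta(z)=0$. As we shall see, this means that $\operatorname{rank}H_{A-z}(\xi)\le2$ for all $\xi$. The logarithmic singularity found in [1] for the $3\times 3$ Jordan block is an example.

### 1.3 Fractional shadows

For $\alpha>0$, an *$\alpha$-shadow* of $A$ is a compactly supported probability measure $P$ on $\mathbb C$ such that
$$\int(1-\xi\cdot z)^{-\alpha N}\,dP(z)=\det(I-H_A(\xi))^{-\alpha}\qquad(\xi\text{ small}).\tag{3}$$
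It is unique if it exists, since (3) determines its moments. Formula (1) is the case $\alpha=1$. For symmetric $A$, the real shadow of [9] is the case $\alpha=1/2$.

**Theorem 2.** Let $N\ge2$ and $\alpha_N=\min(1/2,\,2/N)$. If $\alpha\ge\alpha_N$, then every $A\in M_N(\mathbb C)$ has an $\alpha$-shadow, supported in $W(A)$. If $0<\alpha<\alpha_N$, then
$$A_*=\begin{pmatrix}0&2\\0&0\end{pmatrix}\oplus2I_{N-2}$$
has no $\alpha$-shadow.

The threshold thus tends to zero as $N$ grows. Section 6 derives the sharp complete monotonicity theorem for ternary hyperbolic polynomials and a sharp divisibility theorem for $P_A$ itself.

### 1.4 Singular support

Let $\Sigma_A$ be the set of critical values of $u\mapsto u^*Au$ on the unit sphere. Gallay and Serre [2] proved $\operatorname{sing\,supp}P_A\subseteq\Sigma_A$ and conjectured equality.

**Theorem 3.** As a distribution on the plane, $P_A$ has singular support $\Sigma_A$, for every $A$.

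Below, the constants in $O(\cdot)$ and $\asymp$ are absolute. Gamma variables have scale $1$.

## 2. A one-dimensional estimate

Let $K$ be Hermitian with eigenvalues $\lambda_j$. Assume $\operatorname{tr}K=0$, $\operatorname{tr}K^2=1$ and $\operatorname{rank}K\ge3$. Define
$$J(K)=\operatorname{Re}\int_0^\infty\frac{r\,dr}{\det(I-irK)}.$$
The integral converges absolutely.

**Proposition 4.** The following hold.

- **(a)** $J(K)\ge10^{-3}$.
- **(b)** $J(K)=\log(1/\Delta(K))+O(1)$.
- **(c)** $J(K)=1+O(\operatorname{tr}K^4)$ if $\operatorname{tr}K^4\le1/256$.

### Proof of (a)

Let $E_j$ be independent standard exponential variables. The variable $X=\sum\lambda_jE_j$ has mean $0$, variance $1$ and characteristic function $\det(I-irK)^{-1}$. Its density $\rho$ is log-concave and $C^1$. Every log-concave density with mean $0$ and variance $1$ satisfies $\rho(0)\ge1/8$ [10, Lemma 5.5].

Fourier inversion, Fubini's theorem and the identity $\int_0^\infty(1-\cos rx)x^{-2}dx=\pi r/2$ give
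$$J(K)=\mathcal J(\rho):=\int_0^\infty\frac{2\rho(0)-\rho(x)-\rho(-x)}{x^2}\,dx .$$
Replacing $K$ by $-K$ if necessary, assume $\sigma:=-\rho'(0)/\rho(0)\ge0$. Log-concavity gives $\rho(x)\le\rho(0)e^{-\sigma x}$.

Suppose $\sigma>0$, and set $\rho_0(x)=\rho(0)e^{-\sigma x}\mathbf 1_{x>-1/\sigma}$. Then $\int x\rho_0\,dx=0$, and
$$\frac{\mathcal J(\rho_0)}{\rho(0)\sigma}=\int_0^1\frac{2-2\cosh x}{x^2}\,dx+\int_1^\infty\frac{2-e^{-x}}{x^2}\,dx\ge4-2\cosh1-e^{-1}>\frac12 .$$
Since $\rho$ and $\rho_0$ agree at $0$ and both have first moment zero,
$$\mathcal J(\rho)-\mathcal J(\rho_0)=\int_{\mathbb R}(\rho_0(x)-\rho(x))\,(x^{-2}+\sigma^3x)\,dx .$$
Both factors are nonnegative for $x>-1/\sigma$ and nonpositive for $x<-1/\sigma$. Therefore
$$J(K)\ge\frac{\rho(0)\sigma}2+\int_4^8\frac{\rho(0)e^{-\sigma x}-\rho(x)}{x^2}\,dx,$$
and both terms are nonnegative. This inequality also holds when $\sigma=0$, because then $\rho\le\rho(0)$.

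If $\sigma\ge1/8$, the first term is at least $1/128$. If $\sigma<1/8$, Chebyshev's inequality shows that the second is at least $\frac1{64e}-\frac1{256}>10^{-3}$. ∎

### Proof of (b)

Order the eigenvalues so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and put
$$a=\lambda_1,\qquad b=\lambda_2,\qquad s=\sum_{j\ge3}\lambda_j=-a-b,\qquad v=\sum_{j\ge3}\lambda_j^2 .$$
Define $\varepsilon>0$ by $\varepsilon^2=s^2+v=1+2ab\le2$.

**Step 1: $\Delta(K)\asymp\varepsilon^2$.** Summing over ordered triples of distinct indices gives
$$v^2\le(1-a^2)v\le6e_3(K^2)\le3v.\tag{4}$$
Also
$$\operatorname{tr}K^3=-s(a^2-ab+b^2)+O(\sqrt v),\qquad \tfrac12(1-v)\le a^2-ab+b^2\le\tfrac32 .$$
It follows that $(\operatorname{tr}K^3)^2+v\asymp\varepsilon^2$, the case $v\ge1/2$ being trivial.

If $a^2\le3/4$, then $e_3(K^2)\asymp v$ by (4). If $a^2>3/4$, then $|\operatorname{tr}K^3|\ge(3/4)^{3/2}-1/8>1/2$. In both cases $\Delta(K)\asymp(\operatorname{tr}K^3)^2+v$, which proves the claim.

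It remains to show that $J(K)=2\log(1/\varepsilon)+O(1)$.

**Step 2: integration by parts.** Write $J(K)=\operatorname{Re}\int_0^\infty h(r)\chi(r)e^{irs}\,dr$, where
$$h(r)=\frac r{(1-ira)(1-irb)},\qquad \chi(r)=\prod_{j\ge3}\frac{e^{-ir\lambda_j}}{1-ir\lambda_j}.$$
Differentiation gives
$$h'=\frac{1+abr^2}{(1-ira)^2(1-irb)^2},\qquad \frac{\chi'}\chi=-\sum_{j\ge3}\frac{r\lambda_j^2}{1-ir\lambda_j},\qquad \frac{|\chi|'}{|\chi|}=-\sum_{j\ge3}\frac{r\lambda_j^2}{1+r^2\lambda_j^2}.$$
Thus $|\chi|$ decreases from $1$, and $|\chi'|\le-|\chi|'\sqrt{1+r^2\lambda_3^2}$. For $s\neq0$ and $T\ge0$, integration by parts yields
$$\Big|\int_T^\infty h\chi e^{irs}dr\Big|\le\frac1{|s|}\Big(|h(T)|+\int_T^\infty|h'|\,dr+\sup_{r\ge T}|h(r)|\sqrt{1+r^2\lambda_3^2}\Big).\tag{5}$$

**Step 3: the case $\varepsilon\ge1/2$.** We must show $J(K)=O(1)$. If $v\ge1/8$, this follows from
$$|\det(I-irK)|^2\ge1+e_3(K^2)r^6\ge1+r^6/384 .$$
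Otherwise $s^2\ge1/8$ and $a^2\ge7/16$. Since $|\lambda_3|\le|b|$, the supremum in (5) is at most $1/|a|$. Moreover,
$$\int_0^\infty|h'|\,dr\le\int_0^\infty\Big(\frac1{1+a^2r^2}+\frac{|b|}{|a|(1+b^2r^2)}\Big)dr=\frac\pi{|a|}.$$
Now apply (5) with $T=0$.

**Step 4: the case $\varepsilon<1/2$.** Here $-2ab=1-\varepsilon^2$, so $|a|,|b|\in[3/8,1]$. For $r\ge1$,
$$h(r)=\frac2{(1-\varepsilon^2)r}+O(r^{-2}),\qquad h'(r)=O(r^{-2}).$$
The function $\chi(r)e^{irs}$ is the characteristic function of $\sum_{j\ge3}\lambda_jE_j$, whose second moment is $\varepsilon^2$. Hence $|\chi(r)e^{irs}-1|\le\varepsilon r$. With $T=1/\varepsilon$, we obtain
$$\int_0^Th\chi e^{irs}\,dr=\frac{2\log T}{1-\varepsilon^2}+O(1)=2\log\frac1\varepsilon+O(1).$$

Finally, the integral over $[T,\infty)$ is $O(1)$. If $v\ge\varepsilon^2/2$, this follows from $|\chi(r)|\le1/(r\sqrt v)$. Otherwise $|s|\ge\varepsilon/\sqrt2$, and each of the three terms in the parentheses in (5) is $O(\varepsilon)$, because $|\lambda_3|\le\varepsilon$. ∎

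### Proof of (c)

This is the usual modulus and phase estimate; compare [4, §3]. Let $\kappa=\operatorname{tr}K^4$, and write $\det(I-irK)^{-1}=e^{-m+i\omega}$, where
$$m=\tfrac12\sum\log(1+r^2\lambda_j^2),\qquad \omega=\sum(\arctan r\lambda_j-r\lambda_j).$$
Then $0\le r^2/2-m\le\kappa r^4/4$ and $|\omega|\le\sqrt\kappa\,r^3/3$. Since $|\lambda_j|\le1/4$, concavity of the logarithm gives $m\ge8\log(1+r^2/16)$. Hence
$$|e^{-m}\cos\omega-e^{-r^2/2}|\le\kappa\Big(\frac{r^4}4+\frac{r^6}{18}\Big)\Big(1+\frac{r^2}{16}\Big)^{-8}.$$
Integrating against $r\,dr$ proves the claim. ∎

## 3. Proof of Theorem 1

We use Fourier inversion, which is a variant of the Radon inversion in [2], together with the classical saddle-point normalization, which is also used in [4]. By Proposition 4, every direction then makes a positive contribution of known size.

**Lemma 5.** If $q\ge0$ is a nonzero trigonometric polynomial of degree at most $6$, then
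$$\langle q^{-1/24}\rangle=O(\langle q\rangle^{-1/24}),\qquad\langle\log q\rangle=\log\langle q\rangle+O(1).$$

*Proof.* Factor $q$ and reflect the roots that lie outside the unit disc. This gives $q(\varphi)=M\prod_{j=1}^n|e^{i\varphi}-\zeta_j|$, with $n\le12$ and $|\zeta_j|\le1$. Thus $\langle q\rangle\le2^{12}M$. The averages $\langle|e^{i\varphi}-\zeta_j|^{-1/2}\rangle$ are uniformly bounded, so Hölder's inequality gives the first claim. Jensen's inequality, applied to $q$ and to $q^{-1/24}$, gives the second. ∎

**The exceptional point.** The matrix $H_B(\xi)$ is traceless and congruent to $H_{A-z}(\xi)$. Hence $\delta(z)=0$ if and only if $\operatorname{rank}H_{A-z}(\xi)\le2$ for all $\xi$.

In that case, for $\xi\ne0$, the matrix $H_{A-z}(\xi)$ has one positive eigenvalue, one negative eigenvalue and $N-2\ge1$ zero eigenvalues. So $\xi\cdot z$ is the second largest eigenvalue of $H_A(\xi)$ for every $\xi$. This determines $z$, so there is at most one such point. Put $\Omega'=\{z\in\Omega:\delta(z)>0\}$.

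**Lemma 6.** On $\Omega'$, the density has the continuous version
$$f_A(z)=\frac{(N-1)(N-2)}{4\pi^2}\int_{\mathbb R^2}\frac{d\xi}{\det(I-iH_{A-z}(\xi))},\tag{6}$$
and the integral converges absolutely.

*Proof.* Let $H=H_{A-z}(\cos\varphi,\sin\varphi)$. From $|\det(I-irH)|^2=\sum_ke_k(H^2)r^{2k}$ we get
$$|\det(I-irH)|^{-1}\le e_2(H^2)^{-11/24}\,e_3(H^2)^{-1/24}\,r^{-2-1/12}.$$
Since $H$ is indefinite, $e_2(H^2)$ is bounded below, uniformly in $\varphi$ and locally uniformly in $z$. Apply Lemma 5 to $e_3(H^2)$. It shows that the absolute integral over $|\xi|>T$ tends to zero as $T\to\infty$, locally uniformly in $z\in\Omega'$. This proves absolute convergence and continuity of the right side of (6).

Let $g\in\mathbb C^N$ have density $\pi^{-N}e^{-|g|^2}$. The integrand in (6) is the characteristic function of $Y=g^*(A-z)g$. So $Y$ has a continuous density, whose value at $0$ is $(4\pi^2)^{-1}$ times the integral.

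On the other hand, $Y=G(Z-z)$, where $G\sim\mathrm{Gamma}(N)$ and $Z\sim P_A$ are independent. With $m(r)=\mathbb P(|Z-z|\le r)/(\pi r^2)$, we have
$$\frac{\mathbb P(|Y|\le r)}{\pi r^2}=\mathbb E\big[G^{-2}m(r/G)\big].$$
For almost every $z$, Lebesgue differentiation gives $m(0+)=f_A(z)<\infty$, and then $m$ is bounded. Let $r\to0$ and use dominated convergence. Since $\mathbb EG^{-2}=1/((N-1)(N-2))$, this proves (6) almost everywhere. ∎

**Lemma 7.** For $z\in\Omega'$, we have $f_A(z)=\det R\cdot f_B(0)$.

*Proof.* Translate so that $z=0$. The image of Lebesgue measure under
$$g\mapsto(t,x)=(|g|^2,g^*Ag)$$
has density $c_Nt^{N-3}f_A(x/t)$, where $c_N$ depends only on $N$. Substitute $g=R^{1/2}\tilde g$. The real Jacobian is $\det R$, and
$$|\tilde g|^2=t+\eta\cdot x,\qquad\tilde g^*B\tilde g=x.$$
Therefore, almost everywhere near $(t,x)=(1,0)$,
$$t^{N-3}f_A(x/t)=\det R\,(t+\eta\cdot x)^{N-3}f_B\Big(\frac x{t+\eta\cdot x}\Big).$$
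By congruence, Lemma 6 also applies to $B$ near $0$. Both sides are thus continuous at $(1,0)$, and we may evaluate there. ∎

Now apply (6) to $B$ at $0$, and substitute $\xi=rV^{-1/2}(\cos\varphi,\sin\varphi)$. Together with Lemma 7, this gives the exact formula
$$f_A(z)=S_A(z)\,\langle J(K_\varphi)\rangle .$$
All but finitely many $K_\varphi$ have rank at least $3$, because $e_3(K_\varphi^2)$ is a nonzero trigonometric polynomial.

Parts (a) and (c) of Theorem 1 follow by averaging Proposition 4. Part (b) follows from Proposition 4(b) and Lemma 5, applied to $q(\varphi)=\Delta(K_\varphi)$. Finally, (a) and (b) imply (2). ∎

## 4. Proof of Theorem 2: existence

Put $\theta=\alpha N$. Let $G_1,\dots,G_N$ be independent $\mathrm{Gamma}(\alpha)$ variables with sum $G$. Let $\lambda_j(\xi)$ be the ordered eigenvalues of $H_A(\xi)$, and set
$$U(\xi)=\frac1G\sum_jG_j\lambda_j(\xi),\qquad\Phi_\alpha(\xi)=\mathbb Ee^{iU(\xi)} .$$
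The variable $U(\xi)$ is independent of $G$, and $U(t\xi)$ has the law of $tU(\xi)$ for real $t$. For small $t$,
$$\mathbb E(1-tU(\xi))^{-\theta}=\mathbb Ee^{tGU(\xi)}=\det(I-tH_A(\xi))^{-\alpha}.$$

Comparing moments, we see that the law of $Z$ is an $\alpha$-shadow exactly when $\xi\cdot Z$ has the law of $U(\xi)$ for every $\xi$. This reformulation appears in [4, Theorem 1.2]. Such a $Z$ satisfies $\xi\cdot Z\le\max_j\lambda_j(\xi)$ almost surely, so $Z\in W(A)$. By Bochner's theorem, an $\alpha$-shadow exists if and only if the continuous function $\Phi_\alpha$ is positive definite.

### 4.1 The range $\alpha\ge2/N$

We use the following theorem.

**Heinävaara's theorem** [5, Theorem 1.4]. For each $M\in M_N(\mathbb C)$ there is a positive measure $\mu$ on $\mathbb R^2$ with the following property. If $f$ is measurable, $f(x)/x$ is locally integrable, and $\tilde f(x)=\int_0^1f(tx)\frac{1-t}t\,dt$, then
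$$\operatorname{tr}\tilde f(H_M(\xi))=\int f(\xi\cdot y)\,d\mu(y)\qquad(\xi\in\mathbb R^2).$$

The next lemma is the joint infinite divisibility of two Gaussian quadratic forms, which Zhao [6, §11] deduced from this theorem. We include the short proof.

**Lemma 8.** For all $M$ and all $\alpha>0$, the function $\xi\mapsto\exp\big(-\alpha\operatorname{tr}\log(I-iH_M(\xi))\big)$ is positive definite.

*Proof.* Taking $f(x)=|x|$ shows that $\int|y|\,d\mu<\infty$. Next take $f(x)=(1-ix)^{-2}-1$. The transform $f\mapsto\tilde f$ divides $x^n$ by $n(n+1)$. So $\tilde f(x)=-\log(1-ix)$ near $0$, and hence on $\mathbb R$ by analyticity. Our function therefore equals
$$\lim_{\tau\downarrow0}\exp\Big(\alpha\int_{|y|>\tau}\big[(1-i\xi\cdot y)^{-2}-1\big]\,d\mu(y)\Big).$$
Since $\xi\mapsto(1-i\xi\cdot y)^{-2}$ is a characteristic function, this is a pointwise limit of compound Poisson characteristic functions. ∎

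The key step is to apply Lemma 8 to all translates $A-z$ at once. Suppose first that $\theta>2$. The lemma says that, for every $z$,
$$\xi\mapsto\prod_j\big(1-i\lambda_j(\xi)+i\xi\cdot z\big)^{-\alpha}=\mathbb E\big[\Phi_\alpha(G\xi)e^{-iG\xi\cdot z}\big]$$
is positive definite.

Let $\psi\ge0$ be a Schwartz function, with $\hat\psi(\xi)=\int\psi(z)e^{-i\xi\cdot z}dz$. Integrating against $\psi(z)\,dz$ shows that
$$\Psi(\xi)=\mathbb E\big[\Phi_\alpha(G\xi)\hat\psi(G\xi)\big]$$
is continuous and positive definite. It is also integrable: $\|\Psi\|_1\le\mathbb E[G^{-2}]\,\|\hat\psi\|_1$, and $\mathbb E[G^{-2}]<\infty$ because $\theta>2$. An integrable continuous positive definite function has nonnegative integral. Hence
$$0\le\int\Psi\,d\xi=\mathbb E[G^{-2}]\int\Phi_\alpha\hat\psi\,d\xi .$$

Choose $\psi(z)=|\sum_kc_ke^{i\xi_k\cdot z}|^2e^{-\tau|z|^2}$ and let $\tau\downarrow0$. Since $\Phi_\alpha$ is bounded and continuous, we obtain
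$$\sum_{k,l}c_k\overline{c_l}\,\Phi_\alpha(\xi_k-\xi_l)\ge0 .$$
So $\Phi_\alpha$ is positive definite for $\alpha>2/N$. Pointwise continuity in $\alpha$ gives the endpoint $\alpha=2/N$. This proves existence when $N\ge4$.

### 4.2 The cases $N=2,3$ and $\alpha\ge1/2$

The Helton–Vinnikov theorem [7] states the following. Let $p$ be a real ternary form of degree $N$ with $p(1,0,0)=1$, such that $p(\cdot,\xi)$ has only real roots for every $\xi\in\mathbb R^2$. Then $p=\det(tI+\xi_1S_1+\xi_2S_2)$ for some real symmetric $N\times N$ matrices $S_1,S_2$.

Since (3) depends only on $p_A$, we may assume $A=S_1+iS_2$. If $N=3$, choose a real orthonormal basis $u_0,u_1,u_2$ in which $u_1$ is an eigenvector of $S_1$ and $u_2\perp S_2u_1$. Then every $M\in\operatorname{span}_{\mathbb R}(I,S_1,S_2)$ has $M_{12}=0$. If $N=2$, use any real orthonormal basis $u_0,u_1$.

Take independent variables $\gamma_0\sim\mathrm{Gamma}(\alpha)$ and, for $1\le j<N$, $\gamma_j\sim\mathrm{Gamma}(\alpha-\frac12)$ and $n_j\sim\mathcal N(0,\frac12)$. Here $\mathrm{Gamma}(0)$ is the point mass at $0$. Define the random linear functional
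$$\ell(M)=M_{00}\gamma_0+\sum_{j\ge1}\big(2M_{0j}\sqrt{\gamma_0}\,n_j+M_{jj}(n_j^2+\gamma_j)\big).$$
For small $M$ in the span, integrate first in $n_j$ and $\gamma_j$, and then in $\gamma_0$. The Schur complement formula gives
$$\mathbb Ee^{-\ell(M)}=\Big(1+M_{00}-\sum_{j\ge1}\frac{M_{0j}^2}{1+M_{jj}}\Big)^{-\alpha}\prod_{j\ge1}(1+M_{jj})^{-\alpha}=\det(I+M)^{-\alpha}.$$
Thus $(\ell(I),\ell(H_A(\xi)))$ has the same Laplace transform near $0$, and hence the same law, as $(G,GU(\xi))$. The law of $Z=(\ell(S_1),\ell(S_2))/\ell(I)$ is therefore an $\alpha$-shadow. ∎

## 5. Proof of Theorem 2: sharpness

Let $0<\alpha<\alpha_N$, so that $\alpha<1/2$ and $\theta<2$. Put $\gamma=\alpha(N-2)$ and $Q(t,x)=t^2-|x|^2$. Then
$$p_{A_*}(t,\xi)^{-\alpha}=Q(t,\xi)^{-\alpha}(t+2\xi_1)^{-\gamma}.$$

Suppose $A_*$ had an $\alpha$-shadow $P$. By (3), the image of $\Gamma(\theta)^{-1}s^{\theta-1}ds\otimes P$ under $(s,z)\mapsto(s,sz)$ would be a positive measure with Laplace transform $p_{A_*}^{-\alpha}$. By uniqueness of Laplace transforms, it suffices to show that the inverse Laplace transform of $p_{A_*}^{-\alpha}$ is not a positive distribution.

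Let $\Lambda=\{(t,x)\in\mathbb R\times\mathbb R^2:t>|x|\}$. For $\operatorname{Re}\beta>3/2$, define
$$\mathcal R_\beta=c(\beta)Q^{\beta-3/2}\mathbf 1_\Lambda,\qquad c(\beta)=\frac{2^{1-2\beta}}{\sqrt\pi\,\Gamma(\beta)\Gamma(\beta-\frac12)}.$$
By M. Riesz's theorem [11], this extends to an entire family of tempered distributions, supported in $\overline\Lambda$, with Laplace transforms $Q^{-\beta}$. Note that $c(\alpha)<0$. So $\mathcal R_\alpha$ is a negative function inside $\Lambda$, which settles $N=2$.

Let $N\ge3$ and keep $\gamma>0$ fixed. Let $T_\beta$ be the convolution of $\mathcal R_\beta$ with the measure $\Gamma(\gamma)^{-1}s^{\gamma-1}ds$ on the ray $\{sw:s>0\}$, where $w=(1,2,0)$. Both supports lie in the proper cone $\{2t\ge|x|\}$. Thus $T_\beta$ is well defined and entire in $\beta$, and $T_\alpha$ has Laplace transform $p_{A_*}^{-\alpha}$.

For $y\in\Lambda$, factor $Q(y-sw)=3(s+a)(b-s)$, where $a,b>0$ depend continuously on $y$. For $\operatorname{Re}\beta>3/2$, the substitution $s=bu$ gives
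$$T_\beta(y)=\frac{3^{\beta-3/2}\,b^{\gamma+2\beta-3}}{\Gamma(\gamma)}\,c(\beta)\,I_\beta(a/b),\tag{7}$$
where
$$I_\beta(\tau)=\int_0^1u^{\gamma-1}(u+\tau)^{\beta-3/2}(1-u)^{\beta-3/2}\,du .$$

Split this integral at $1/2$. On $[1/2,1]$, integrate by parts once, integrating the factor $(1-u)^{\beta-3/2}$. This continues $I_\beta(\tau)$ analytically to $\{\operatorname{Re}\beta>-1/2,\ \beta\ne1/2\}$, jointly continuously in $\beta$ and $\tau>0$. Hence (7) remains valid at $\beta=\alpha$, and $T_\alpha$ is a continuous function on $\Lambda$.

At $y=(1,x,0)$ we have $a=1-x$ and $b=(1+x)/3$. Thus $a/b\downarrow0$ as $x\uparrow1$. As $\tau\downarrow0$, the continued part of $I_\alpha(\tau)$ over $[1/2,1]$ has a finite limit. The part over $[0,1/2]$ increases to
$$\int_0^{1/2}u^{\gamma+\alpha-5/2}(1-u)^{\alpha-3/2}\,du .$$

If $\gamma+\alpha\le3/2$, it follows that $I_\alpha(\tau)\to+\infty$. If $\gamma+\alpha>3/2$, the limit is the analytically continued beta integral
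$$\frac{\Gamma(\gamma+\alpha-\frac32)\,\Gamma(\alpha-\frac12)}{\Gamma(\theta-2)}.$$
In this case $3/2<\theta=\gamma+2\alpha<2$. Both $\Gamma(\alpha-\frac12)$ and $\Gamma(\theta-2)$ are negative, so the limit is positive.

In either case $I_\alpha(\tau)>0$ for small $\tau$. Since $c(\alpha)<0$, formula (7) shows that $T_\alpha$ is negative on a nonempty open set. ∎

## 6. Two consequences

A function $F$ is *completely monotone* on an open convex cone if $(-1)^k\partial_{v_1}\cdots\partial_{v_k}F\ge0$ there, for all $k\ge 0$ and all $v_i$ in the cone.

**Corollary 9.** Let $N\ge2$ and $\alpha>0$. The following are equivalent:

- $\alpha\ge\min(1/2,2/N)$;
- for every ternary hyperbolic form $p$ of degree $N$ that is positive on its hyperbolicity cone, $p^{-\alpha}$ is completely monotone on that cone.

*Proof.* After a linear change of variables and a scaling, [7] gives $p=p_A$. The cone is $\{(t,\xi):t+\xi\cdot z>0\text{ for all }z\in W(A)\}$. If $\alpha\ge\alpha_N$, then Theorem 2 and analytic continuation give
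$$p^{-\alpha}=\int(t+\xi\cdot z)^{-\alpha N}\,dP(z)$$
on the cone. Each integrand is completely monotone.

Conversely, a completely monotone function is the Laplace transform of a positive measure [8, Theorem 2.2]. Section 5 excludes this for $p_{A_*}^{-\alpha}$ when $\alpha<\alpha_N$. ∎

By [1, §10], the shadow of a direct sum is a beta mixture of the shadows of its summands. Such decompositions in fact exist for every matrix, including irreducible ones.

**Corollary 10.** Let $N\ge2$ and $k\ge 1$, and let $(D_1,\dots,D_k)$ have the Dirichlet law with all parameters $N/k$. The following are equivalent:

- $k\le\max(2,N/2)$;
- for every $A\in M_N(\mathbb C)$, the shadow $P_A$ is the law of $\sum_iD_iZ_i$ for some i.i.d. variables $Z_i$ independent of $D$.

*Proof.* In any such representation the support of $Z_1$ lies in that of $P_A$, so $Z_1$ is bounded. For bounded $Z_i$, writing the $D_i$ as normalized gamma variables gives
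$$\mathbb E\Big(1-\xi\cdot\sum_iD_iZ_i\Big)^{-N}=\Big(\mathbb E(1-\xi\cdot Z_1)^{-N/k}\Big)^k$$
for small $\xi$. By (1), the representation exists exactly when $A$ has a $1/k$-shadow. Now apply Theorem 2. ∎

## 7. Proof of Theorem 3

The argument is a stationary phase version of the localization principle of Atiyah, Bott and Gårding [12].

If $\Omega=\emptyset$, then $P_A$ is supported on a null set, and both sets equal $W(A)$. Assume $\Omega\ne\emptyset$. By [2, §2], $\operatorname{sing\,supp}P_A\subseteq\Sigma_A$, and each $z_0\in\Sigma_A$ has the form $u_0^*Au_0$, where $u_0$ is a unit eigenvector of $H=H_A(\xi)$ for some unit vector $\xi$.

Fix such a point. Let $\lambda=\xi\cdot z_0$ be the eigenvalue, $E$ its eigenspace, and $m=\dim E$. Since $\Omega\neq\emptyset$, we have $m<N$. Take $\psi\in C_c^\infty(\mathbb R^2)$ with $\psi\ge0$ and $\psi(z_0)>0$. Choose its support so small that $\xi\cdot z$ takes no other eigenvalue of $H$ on it. Consider
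$$F(\tau)=\int\psi(z)e^{i\tau\xi\cdot z}\,dP_A(z)=\int_{|u|=1}\psi(u^*Au)e^{i\tau u^*Hu}\,du .$$

The only critical points of the phase in the support of the amplitude lie on the unit sphere $S(E)$ of $E$. Near $S(E)$, write $u=\sqrt{1-|y|^2}\,v+y$, with $v\in S(E)$ and $y\in E^\perp$. The measure is a constant multiple of $(1-|y|^2)^{m-1}dy\,dv$. The phase is exactly $\lambda+y^*(H-\lambda)y$, and this quadratic form is nondegenerate in $2(N-m)$ real variables. Stationary phase in $y$ gives
$$\lim_{\tau\to\infty}\tau^{N-m}e^{-i\tau\lambda}F(\tau)=c_0\int_{S(E)}\psi(v^*Av)\,dv,\qquad c_0\ne0 .$$

The last integral is positive, because $\psi(u_0^*Au_0)>0$. So the Fourier transform of $\psi P_A$ does not decay rapidly, and $\psi P_A$ is not smooth. Since the support of $\psi$ can be arbitrarily small, $z_0\in\operatorname{sing\,supp}P_A$. ∎

## References

1. C. F. Dunkl, P. Gawron, J. A. Holbrook, Z. Puchała, K. Życzkowski, *Numerical shadows: measures and densities on the numerical range*, Linear Algebra Appl. 434 (2011); arXiv:1010.4189.
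2. T. Gallay, D. Serre, *The numerical measure of a complex matrix*, Comm. Pure Appl. Math. 65 (2012); arXiv:1009.1522.
3. R. Shah, *The pseudospectrum of random compressions of matrices*, arXiv:2501.01418.
4. D. Wei, *Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity*, arXiv:2609.31592.
5. O. Heinävaara, *Tracial joint spectral measures*, Invent. Math. (2025); arXiv:2310.03227.
6. G. Zhao, *Stochastic operator algebras: intrinsic cumulant geometry*, arXiv:2606.29292.
7. J. W. Helton, V. Vinnikov, *Linear matrix inequality representation of sets*, Comm. Pure Appl. Math. 60 (2007). For the homogeneous form, see A. S. Lewis, P. A. Parrilo, M. V. Ramana, *The Lax conjecture is true*, Proc. Amer. Math. Soc. 133 (2005).
8. A. D. Scott, A. D. Sokal, *Complete monotonicity for inverse powers of some combinatorially defined polynomials*, Acta Math. 213 (2014).
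9. C. F. Dunkl, P. Gawron, Ł. Pawela, Z. Puchała, K. Życzkowski, *Real numerical shadow and generalized B-splines*, arXiv:1409.4941.
10. L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
11. M. Riesz, *L'intégrale de Riemann–Liouville et le problème de Cauchy*, Acta Math. 81 (1949).
12. M. F. Atiyah, R. Bott, L. Gårding, *Lacunas for hyperbolic differential operators with constant coefficients I*, Acta Math. 124 (1970).
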